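# Rate dependence of the dispersion exponent of imbibition fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbibition profiles in a prewetted porous medium have been reported to spread with a hyperdispersion exponent that depends on the injection velocity. We show that such a dependence follows from the classical Darcy equation, with rate-independent coefficients, once the finite length of the column is kept. For a dispersion coefficient proportional to $s^n$, where $s$ is the added saturation and $n>-2$, we prove that the exponent given by a scaling collapse varies monotonically from $-1$ to $n$ as the velocity increases. The low-velocity value $-1$ is universal: it requires a connected wetting phase, but no divergence of the dispersion coefficient. We also bound the measured exponent for an arbitrary coefficient, and construct a single rate-independent law that yields both reported values.

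---

When a wetting liquid is pumped into a porous solid, capillary forces smear the boundary between it and the resident fluid. This spreading matters for the wetting of soils and the flooding of oil reservoirs, and it is used in the laboratory to infer the transport properties of a sample [1].

On the Darcy scale, the saturation $s$ in excess of its initial value obeys

$$\phi\, s_t+J_x=0,\qquad J=uF(s)-D(s)\,s_x . \tag{1}$$

Subscripts denote derivatives. Here $\phi$ is the porosity, $u$ the injection velocity, $J$ the flux of wetting fluid, $F\in[0,1]$ the fractional flow and $D$ the capillary dispersion coefficient. A medium is called hyperdispersive if $D\sim s^n$ with $n<0$. Models based on films and fractal pore walls give exponents fixed by the material [2,3], and Bacri et al. found experimental evidence for the effect [4].

Méléan, Broseta, Hasmy and Blossey [5] imaged constant-rate imbibition in a prewetted sand column. They collapsed the profiles with the similarity form

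$$s=t^{1/(n+2)}f\big(x/t^{(n+1)/(n+2)}\big), \tag{2}$$

and obtained $n\approx-1.1$ at 3 ml/hr and $n\approx-0.5$ at 10 ml/hr. At 1 ml/hr the column filled almost uniformly, whereas without prewetting a 3 ml/hr front stayed sharp. They left the velocity dependence as an open theoretical problem.

Dynamic network simulations with swelling films have since produced rate-dependent relative permeabilities [6]. Lukyanov et al. derived $n=-3/2$, independent of rate, for liquid bridges joined by surface roughness [7]. For eq. (1) itself, the scaling with $uL$ in a column of length $L$ is classical [8], and constant-flux solutions are known approximately [9] or for special integrable coefficients [10]. To our knowledge, none of this work determines how the collapse exponent depends on velocity.

In this letter we determine that dependence for every power law admitting the scaling (2), and we establish what a measured exponent says about a general $D$. The work is entirely analytical.

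We take

$$J(0,t)=u,\qquad J(L,t)=0,\qquad s(x,0)=0 . \tag{3}$$

The outlet condition expresses the capillary end effect, which retains the wetting fluid until breakthrough. Unless stated otherwise, $F$ and $D$ are locally Lipschitz and $D>0$ for $s>0$. As usual, the solution is the decreasing limit, as $\delta\to0$, of the solutions with initial value $\delta>0$. It is considered for as long as it stays bounded.

Let $\bar s=ut/\phi L$ be the injected volume in pore volumes, and let $s_0$ be the value of $s$ at the inlet. A collapse (2) requires $s_0\propto t^{1/(n+2)}$. For a fixed observation window $0<\bar s_1\le\bar s\le\bar s_2$ we therefore define the *apparent exponent* by

$$n_{\rm app}=\frac1a-2,\qquad a=\frac{\ln[s_0(\bar s_2)/s_0(\bar s_1)]}{\ln(\bar s_2/\bar s_1)} . \tag{4}$$

It equals the collapse exponent whenever the collapse is exact. Our first two results neglect convection, as does the scaling (2).

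**Theorem 1.** *Let $F=0$ and $D=D_0s^n$ with $n>-2$. For every window, $n_{\rm app}$ is a continuous monotone function of ${\rm Pe}=uL/D_0$, and*

$$n_{\rm app}\to-1\quad({\rm Pe}\to0),\qquad n_{\rm app}\to n\quad({\rm Pe}\to\infty).$$

*For $n\ne-1$ the variation is strict if the injected fluid reaches the outlet before the end of the window, which is always the case for $n\le0$.*

**Theorem 2.** *Let $F=0$ and let $D$ be arbitrary. If $D/s^m$ is nondecreasing for some $m\in(-2,-1]$, then $n_{\rm app}\ge m$ at every rate. If $D/s^m$ is nonincreasing for some $m\ge-1$, then $n_{\rm app}\le m$ at every rate.*

The third result includes convection and concerns prewetting. We model a medium with connected wetting layers by $D>0$ for all $s>0$. We model a medium without them by a threshold $s_c>0$ below which the wetting phase does not conduct.

**Theorem 3.** *Let $F$ be arbitrary.*

*(a) If $D>0$ for all $s>0$, then $s\to\bar s$ uniformly in $x$ and $n_{\rm app}\to-1$ as $u\to0$.*

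*(b) If $D=F=0$ for $s\le s_c$, $D>0$ for $s>s_c$, and $\bar s_2<s_c$, then the injected fluid is confined to $x\le L\bar s/s_c$ at every rate. Moreover $n_{\rm app}\to+\infty$ as $u\to0$.*

We begin with some standard consequences of the maximum principle [11,12]. They are derived for $\delta>0$ and pass to the limit. Comparison with time shifts gives $s_t\ge0$. The flux obeys $\phi J_t=(DJ_x)_x-uF'J_x$, so $0\le J\le u$. If $\Phi$ is a primitive of $D$, it follows that

$$|\Phi(s)_x|=|uF-J|\le u . \tag{5}$$

For $F=0$ the profile is nonincreasing in $x$. The integral $M=\int_0^x s\,dx'$ is then concave and satisfies

$$\phi M_t=u+D(M_x)M_{xx}. \tag{6}$$

We use two comparison properties of (6).

(C1) The difference of two solutions obeys a linear parabolic equation without zeroth-order term. It is therefore bounded by its initial and boundary values.

(C2) Increasing $D$ or $L$ cannot increase $s_0$. Indeed, let $D_2\ge D_1$ and $L_2\ge L_1$. Since $M_2$ is concave, it is a subsolution of the first equation. Also $M_2(L_1)\le\delta L_1+ut/\phi=M_1(L_1)$. Hence $M_2\le M_1$, and as both vanish at $x=0$, their slopes there are ordered.

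*Proof of Theorem 1.* Put $k=n+2>0$ and $b=1-1/k$. In units where $\phi=u=D_0=1$, the column has length Pe. For $k\ne1$, we further divide $x$ by Pe, $s$ by ${\rm Pe}^{1/(k-1)}$ and $t$ by ${\rm Pe}^{k/(k-1)}$. The column then has length 1, and the time is

$$t=\bar s\;{\rm Pe}^{-1/(k-1)} . \tag{7}$$

Changing the rate thus translates the window along the axis $\tau=\ln t$. We shall prove that

$$\ln s_0\ \text{is convex in }\tau,\qquad \ln s_0-\max(\tau,\tau/k)\ \text{is bounded}. \tag{8}$$

The slope $a$ then rises from $\min(1,1/k)$ to $\max(1,1/k)$ as the window moves to later times. By (7), this gives the stated monotonicity and both limits.

For $n=0$, $ds_0/dt$ is a Jacobi theta function, and the convexity in (8) follows from an inequality of Faulhuber and Steinerberger [13]. No such formula is available in the nonlinear case. We use instead a normalized form of the classical mass coordinate.

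*Step 1: change of variables.* Label each point by the fraction $y=M/t$ of the injected fluid that lies upstream of it. Define

$$A=s^k/t,\qquad h=J-1+y,\qquad \rho=-J_y,\qquad B=(2-k)J-1+y .$$

For a smooth positive solution, $\partial_x=(s/t)\partial_y$, and $y_\tau=-h$ at fixed $x$. Hence $J=-A_y/k$ and $ts_t/s=\rho$, so that $(\ln s)_\tau=\rho-hJ/A$ at fixed $y$. This gives, on $0\le y\le1$,

$$A_\tau=AA_{yy}+hA_y-A=A(k\rho-1)-khJ,\qquad A_y(0)=-k,\quad A_y(1)=0. \tag{9}$$

Conversely, a positive solution of (9) defines a solution of (1), with the boundary fluxes (3), through $s=(tA)^{1/k}$ and $x=\int_0^y(t/s)\,dy'$. Indeed, (9) states that $(t/s)_\tau=(ht/s)_y$, that is, $x_\tau=hx_y$. The column has constant length because $h$ vanishes at both ends.

Differentiating (9) in $y$ gives

$$J_\tau=AJ_{yy}+BJ_y,\qquad J(0)=1,\quad J(1)=0. \tag{10}$$

At the inlet $(\ln s_0)_\tau=\rho(0)$. Convexity will therefore follow if $J$ decreases with $\tau$ at fixed $y$.

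For $k=1$, $A=\alpha+(1-y)^2/2$ is stationary, and $\alpha>0$ can be chosen to give any length. The corresponding $s$ is $t$ times a function of $x$, and it is our solution by (C1). Thus $n_{\rm app}=-1$ at all rates. From now on $k\neq1$, and $\epsilon$ denotes the sign of $k-1$.

*Step 2: regular initial data.* The initial state (3) is singular in these variables, so we approximate it. For $\alpha>0$, we choose $J$ to solve

$$AJ_{yy}+BJ_y=0,\qquad A=\alpha+k\int_y^1J\,dy',\qquad J(0)=1,\quad J(1)=0. \tag{11}$$

A solution exists by Schauder's theorem. If $A$ and $B$ are computed from any continuous trial function with values in $[0,1]$, the resulting linear problem has a decreasing solution whose $C^2$ norm is bounded in terms of $\alpha$ and $k$. The fixed point is smooth and has $\rho>0$.

Write $P=A_\tau$, $K=J_\tau=-P_y/k$ and $C=J_{yy}$, with time derivatives evaluated from (9) and (10). For the data (11) we have $K=0$ and $AC=B\rho$.

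We claim that $\epsilon B\le0$. This is evident for $k\ge2$. For $k<2$,

$$B_{yy}=(2-k)(\rho/A)\,B,\qquad B(0)=1-k,\quad B(1)=0,$$

and the claim follows from the maximum principle.

Hence $\epsilon C\le0$, that is, $J$ is concave for $k>1$ and convex for $k<1$. In particular $\epsilon(\rho(1)-1)\ge0$. Since $P_y=0$, $P$ equals its value $\alpha(k\rho(1)-1)$ at $y=1$. Therefore $\epsilon P>0$.

*Step 3: propagation of the signs.* Solve (9) from these data. They satisfy the boundary conditions and their first time derivatives. By parabolic theory [12], there is a local solution for which $P$, $K$ and $C$ are smooth after the initial time and continuous up to the corners. Differentiation of (9) and (10) gives

$$P_\tau=AP_{yy}+(h+J)P_y+(k\rho-1)P, \tag{12}$$

$$C_\tau=(AC)_{yy}+BC_y+[2B_y-(2-k)\rho]\,C, \tag{13}$$

$$K_\tau=AK_{yy}+BK_y-(2-k)\rho K+PC . \tag{14}$$

We apply the maximum principle to (10), (12), (13) and (14) in turn.

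- Eq. (10) gives $0\le J\le1$, so $\rho\ge0$ at both ends.
- Eq. (12) has $P_y=0$ at both ends, so $\epsilon P\ge0$.
- At the ends $K=0$, so $AC=(1-k)\rho$ at $y=0$ and $C=0$ at $y=1$. Eq. (13) then gives $\epsilon C\le0$.
- The source $PC$ in (14) is therefore nonpositive for either sign of $k-1$. Since $K$ vanishes initially and at both ends, $K\le0$.

From $K\le0$ and $K(0)=0$ we obtain $\rho_\tau(0)=-K_y(0)\ge0$. This is the convexity of $\ln s_0$ for the approximate solution.

The solution exists for all later times. Indeed $|A_y|\le k$, and the extrema of $A$ lie at the ends, where $(\ln A)_\tau=k\rho-1$. At the minimum, $y=1$, this rate is at least $-1$. At the maximum, $y=0$, it is at most $\max(k-1,0)$, by the concavity of $J$ if $k>1$ and by $P\le0$ if $k<1$.

*Step 4: removal of the approximation.* Eq. (9) is autonomous, so the starting time $t_\alpha$ is free. Let $A_\alpha$ be the datum (11) and put $\xi_\alpha=\int_0^1A_\alpha^{-1/k}dy$. The choice $t_\alpha=\xi_\alpha^{-1/b}$ makes the length equal to 1.

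Let $M_\alpha$ be the resulting solution of (6). Both $M_\alpha$ and $M$ lie between 0 and $t$, so (C1) gives $|M_\alpha-M|\le t_\alpha$ for $t\ge t_\alpha$. Convergence of $M_\alpha$ implies convergence of the inlet values, because (5) gives $|\Phi(M/x)-\Phi(s_0)|\le x$ for each solution. Convexity passes to pointwise limits. We are therefore done whenever $t_\alpha\to0$ along a sequence.

For $k<1$, let $\alpha\to\infty$. Then $\xi_\alpha\to0$ and $b<0$, so $t_\alpha\to0$.

For $k>1$, let $\alpha\to0$. If $\xi_\alpha$ is unbounded, then again $t_\alpha\to0$ along a sequence. Otherwise we may assume that $t_\alpha\to t_1>0$. Concavity gives $1-y\le J\le1$, so $h\ge0$ and

$$k(1-y)^2/2\le A_\alpha\le\alpha+k(1-y).$$

By (11), a subsequence of $A_\alpha$ converges to a limit $A_*$, uniformly on $[0,1]$ and smoothly on compact subsets of $[0,1)$. Divide (9) by $A_\alpha$ and integrate. The constant initial value of $P$ then satisfies

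$$0<P\int_0^1\frac{dy}{A_\alpha}=k-1-k\int_0^1\frac{hJ}{A_\alpha}\,dy\le k-1 .$$

The integral on the left diverges as $\alpha\to0$, so $P\to0$. Thus $A_*$ is stationary and defines a self-similar solution.

By Fatou's lemma, the front of this solution lies in $x\le1$ for $t\le t_1$. Both $s$ and $J=1-y+bxs/t$ vanish at the front. It is therefore a weak solution of (1) and (3) up to $t_1$, and it coincides with $s$ by uniqueness [11]. Consequently $M_\alpha(\cdot,t_\alpha)\to M(\cdot,t_1)$ uniformly, and (C1) gives convergence for $t>t_1$.

Finally, extend each approximation to $t<t_\alpha$ by keeping $A=A_\alpha$. Since $P\ge0$, the extended $\ln s_0$ is still convex, and it now converges at all times.

*Step 5: asymptotes and strictness.* For $k>1$, $J\ge1-y$ gives $A(0)\ge k/2$. For $k<1$, $P\le0$ gives $\rho(0)\le1/k$. Convexity then gives $J\ge1-y/k$, and so $A(0)\ge k^2/2$. In the limit, $s_0$ is therefore bounded below by a multiple of $t^{1/k}$. Also $s_0\ge t$, since $t$ is the mean of $s$.

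For the upper bound, (5) shows that $s\ge s_0/2$ for $x\le cs_0^{k-1}$, where $c=\int_{1/2}^1z^{k-2}dz$. Hence

$$t\ge\tfrac12s_0\min(1,cs_0^{k-1}).$$

The same estimate, with $t+\delta$ on the left, shows that solutions stay bounded at finite times. This completes the proof of (8).

Suppose now that $s(1,t)>0$, which holds for all $t>0$ if $n\le0$ [11]. Near such a time the equation is uniformly parabolic and the approximations converge smoothly. If $K_y(0)$ vanished, Hopf's lemma and the strong maximum principle applied to (14) would give $K\equiv0$ on a preceding time interval. There $PC\equiv0$ and $P$ is independent of $y$. At each such time, then, either $P\equiv0$ or $C\equiv0$.

In the first case the length $t^b\int_0^1 A^{-1/k}dy$ would change, since $b\ne0$. In the second case $J=1-y$, and (10) gives $K=(k-1)(1-y)\not\equiv0$. Both are contradictions, so the convexity is strict. ∎

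For $n>-1$, the same crossover appears if the exponent is read from positions instead of the inlet value. Let $x(y,t)$ be the point behind which a fixed fraction $0<y<1$ of the injected fluid lies. Then

$$(\ln x)_\tau=h\Big/\int_0^y\exp\Big(-\int_{y'}^y\frac JA\,dy''\Big)dy' .$$

By Step 3, $h\ge0$ and $J/A$ both decrease with $\tau$, and $P\ge0$ gives $(\ln x)_\tau\le b$. So $\ln x$ is concave in $\tau$, also after the extension and limit of Step 4. The bounds $A\ge k(1-y)^2/2$ and $x\ge yt/s_0$ show that $x$ is comparable to $\min(1,t^b)$. The slope thus falls from $b$ to 0. In (2), these two values correspond to the exponents $n$ and $-1$.

*Proof of Theorem 2.* We use the rescaling device of Bénilan and Crandall [14]. Let $\gamma=1/(m+2)$ and $\lambda>1$. The function $w=\lambda^{-\gamma}s(\lambda^{1-\gamma}x,\lambda t)$ solves (1) and (3) with the same $u$, in a column of length $\lambda^{\gamma-1}L$, with coefficient $\lambda^{-m\gamma}D(\lambda^\gamma w)$.

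Under the first hypothesis, neither the length nor the coefficient is smaller than the original one. Then (C2) gives $s_0(\lambda t)\le\lambda^\gamma s_0(t)$, so $a\le\gamma$. Under the second hypothesis all these inequalities are reversed. ∎

*Proof of Theorem 3.* (a) The profile takes its mean value somewhere, so (5) gives $|\Phi(s)-\Phi(\bar s)|\le uL$. As $\Phi$ is strictly increasing, $s\to\bar s$ and $a\to1$.

(b) Take the weak solution obtained by also adding $\delta$ to $D$, and set $\Phi=0$ on $[0,s_c]$. The flux vanishes almost everywhere on the set $s\le s_c$. Since $s$ increases with time, no fluid has yet crossed almost any point where $s<s_c$. The wetted region is therefore an interval on which $s\ge s_c$, and its length is at most $L\bar s/s_c<L$. Eq. (5) then gives $\Phi(s_0)\le uL$. Hence $s_0\to s_c$ and $a\to0$. ∎

We now compare with the measurements of ref. [5], assuming a common window for the different runs. Theorem 3 accounts for the uniform filling at the lowest rate, and for the sharp front without prewetting. It also shows that an exponent near $-1$ is no evidence that $D$ diverges. Uniform filling means $s\propto t$, which (2) reads as $n=-1$ even if $D$ vanishes at $s=0$.

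A constant $D$ illustrates the size of the effect. With $\theta=Dt/\phi L^2$, the Fourier solution is

$$s_0=\frac{uL}{D}\Big[\theta+\frac13-\frac2{\pi^2}\sum_{j\ge1}\frac{e^{-j^2\pi^2\theta}}{j^2}\Big].$$

For a narrow window and $\theta\ge2/3$, this gives $n_{\rm app}=-1+uL/(3D\bar s)$ to within 0.01. A Gaussian medium showing $-0.5$ at 10 ml/hr would thus show $-0.85$ at 3 ml/hr and $-0.95$ at 1 ml/hr.

No error bars are quoted in ref. [5], so the difference between $-1.1$ and such values may or may not be significant. If it is, and convection is negligible, Theorem 2 rules out a single power law. The slope $d\ln D/d\ln s$ must then reach down to $-1.1$ and up to $-0.5$. Two power laws are enough.

**Corollary.** *For any window with $R=\bar s_2/\bar s_1\le20$, there is a continuous, rate-independent $D$, made of two power laws, such that with $F=0$ one has $n_{\rm app}=-1.1$ at 3 ml/hr and $n_{\rm app}=-0.5$ at 10 ml/hr.*

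*Proof.* Choose $n\in(-2,-1.1)$ such that $\Lambda=(10/3)^{-1/(n+1)}>R^4$. This is possible because $(10/3)^{10}>20^4$. By Theorem 1, we can choose $D_0$ so that the slower run gives $-1.1$, that is, $a=10/9$. Let $s_*$ be the inlet value at the end of its window.

By (7), the faster run has its times multiplied by $\Lambda$. By convexity, $\ln(s_0/\bar s)$ has slope at least $1/9$ in $\tau$ beyond the slower window. The faster run therefore starts its window with

$$s_0(\bar s_1)\ge s_*R^{-1}(\Lambda/R)^{1/9}>s_*R^{-2/3}. \tag{15}$$

Now replace $D$ for $s>s_*$ by $D(s_*)(s/s_*)^{n'}$. The slower run is unchanged up to $\bar s_2$. The faster run is unchanged until $s_0$ reaches $s_*$, so $s_0(\bar s_1)/s_*$ still exceeds $R^{-2/3}$ by a margin independent of $n'$.

Moreover, $\bar s_2\le s_*$ and (5) give $\Phi(s_0(\bar s_2))\le\Phi(s_*)+uL$. Hence $\limsup s_0(\bar s_2)\le s_*$ as $n'\to\infty$. For large $n'$ the faster run thus has $a<2/3$, or $n_{\rm app}>-0.5$. For $n'=n$ it has $n_{\rm app}<-1.1$. The solution depends continuously on $n'$ [11], so an intermediate value gives $-0.5$. ∎

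The corollary establishes consistency. It is not a fit to the raw profiles, which we have not analysed. We have also ignored the initial accumulation of water near the outlet, and we do not derive $D$ from the pore geometry. Rate-dependent pore-scale processes [6] may well be present, but the reported exponents do not require them.

A direct test is available. For any $F$ and $D$, eqs. (1) and (3), written in terms of $x/L$ and $\bar s$, contain $u$ and $L$ only through $uL$ [8]. Halving the column and doubling the rate must then leave $n_{\rm app}$ unchanged, whereas an exponent set by the velocity itself would shift. When convection is negligible, the true coefficient can be obtained without any collapse, from the identity

$$\phi\,\frac{d}{dt}\int_0^Lxs\,dx=\int_{s(L,t)}^{s_0}D(z)\,dz .$$

In conclusion, a velocity-dependent dispersion exponent is a prediction of classical Darcy theory in a finite column. For a power-law coefficient, the measured exponent moves monotonically from the universal value $-1$ to the material exponent as the rate increases. Connected wetting layers are what allow a slowly fed column to fill uniformly, and this alone produces the signature of hyperdispersion.
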